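\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\mathbf k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Nil}{\mathcal{N}il}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\cl}{cl}

\numberwithin{equation}{subsection}
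\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title[Kac's conjectures for virtually free groups]{Kac's theorem and Kac's conjectures for virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated virtually free group. We determine, in terms of a root system, which collections of representations of the finite subgroups of $\Gamma$ come from an indecomposable representation of $\Gamma$, and we find the number of parameters of these indecomposables. The absolutely indecomposable representations over finite fields are counted by monic polynomials, which are invariant under the Weyl group and are given by an explicit formula. We give a necessary and sufficient condition on $\Gamma$ for all these polynomials to have nonnegative coefficients. Under the same condition, we identify their constant terms with sums of root multiplicities of a Kac--Moody algebra. In particular, the analogues of both of Kac's conjectures hold for $\PSL_2(\Z)$, for $\SL_2(\Z)$, and for free products of finite abelian groups, while positivity fails for $\GL_2(\Z)$.
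\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Kac proved in~\cite{Kac80,Kac83} that the dimension vectors of indecomposable representations of a quiver are the positive roots, and that the absolutely indecomposable representations over $\F_q$ are counted by polynomials in $q$. He conjectured that these polynomials have nonnegative coefficients and that, for a quiver without loops, their constant terms are root multiplicities. Both conjectures are now theorems.

Let $\Gamma$ be a finitely generated group containing a free subgroup of finite index. Outside of finitely many characteristics, the representations of $\Gamma$ form a hereditary category, just like the representations of a quiver. This paper is devoted to the following problem.

\begin{problem}
Find the analogue of Kac's theorem for $\Gamma$, and decide whether the analogues of Kac's conjectures hold.
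\end{problem}

We prove the analogue of Kac's theorem for every $\Gamma$, determine exactly the groups for which positivity holds, and prove the constant term formula for these groups. To our knowledge, these results are new even for the modular group.

Three features distinguish groups from quivers. There are no sinks or sources at which one could apply reflection functors. The simple roots are in general linearly dependent. Finally, the representation varieties are not contractible, and this can destroy positivity: the group $\Z$ has $q-1$ one-dimensional representations over $\F_q$.

\subsection{Classes of representations}\label{sect:Classes}
By~\cite{KPS}, $\Gamma$ is the fundamental group of a finite connected graph of finite groups. We fix such a graph, denote the vertex groups by $G_v$ and the edge groups by $G_e$, and orient the edges. Thus $G_e$ is embedded into $G_{s(e)}$ and into $G_{t(e)}$. A field is called \emph{suitable\/} if its characteristic does not divide the orders of these groups and it is a splitting field for all of them. Set
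\[
  I:=\bigsqcup_v\Irr(G_v),\qquad J:=\bigsqcup_e\Irr(G_e).
\]
For $j\in\Irr(G_e)$ and $i\in\Irr(G_{s(e)})$, let $m^-_{ji}$ be the multiplicity of $j$ in the restriction of $i$ to $G_e$; for the other $i\in I$ set $m^-_{ji}:=0$. Define $m^+_{ji}$ in the same way using $t(e)$. By the theory of Brauer characters, the matrices $m^\pm$ do not depend on the suitable field, up to a relabeling of $I$ and $J$, which we fix.

The \emph{class\/} $\cl(M)$ of a representation $M$ of $\Gamma$ is the list of multiplicities of the irreducible representations of the vertex groups in $M$. It lies in the monoid
\[
  \Lambda:=\{\alpha\in\Z_{\ge0}^I\colon m^+\alpha=m^-\alpha\}.
\]
For $\alpha\in\Lambda$ we write $\bar\alpha:=m^\pm\alpha\in\Z_{\ge0}^J$. We call $\beta\in\Lambda$ a \emph{summand\/} of $\alpha$ if $\alpha-\beta\in\Lambda$. Set
\[
  \langle\alpha,\beta\rangle:=\sum_{i\in I}\alpha_i\beta_i-\sum_{j\in J}\bar\alpha_j\bar\beta_j,\qquad
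  p(\alpha):=1-\langle\alpha,\alpha\rangle,\qquad
  \chi(\alpha):=\sum_{i\in I}\alpha_i-\sum_{j\in J}\bar\alpha_j.
\]
Note that the bilinear form is symmetric.

\subsection{Roots}
A nonzero element of $\Lambda$ is an \emph{atom\/} if it is not a sum of two nonzero elements. There are finitely many atoms. Let $\Pi$ be the set of atoms $\varepsilon$ with $\langle\varepsilon,\varepsilon\rangle=1$. The \emph{Weyl group\/} $W$ is the group of automorphisms of the lattice $\Z\Lambda$ generated by the reflections
\[
  s_\varepsilon(\alpha):=\alpha-2\langle\alpha,\varepsilon\rangle\varepsilon,\qquad\varepsilon\in\Pi.
\]
An \emph{expansion\/} of $\alpha\ne0$ is a presentation $\alpha=\sum_an_a\beta_a$, where the $\beta_a$ are distinct atoms and the $n_a$ are positive integers. It is usually not unique. An expansion is \emph{connected\/} if the graph on the indices $a$, in which $a$ and $b$ are joined when $\langle\beta_a,\beta_b\rangle\ne0$, is connected.

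\begin{definition}
The \emph{fundamental region\/} $F$ consists of the nonzero $\alpha\in\Lambda$ that have a connected expansion and satisfy $\langle\alpha,\varepsilon\rangle\le0$ for all $\varepsilon\in\Pi$. An element of $\Lambda$ is a \emph{real root\/} if it lies in $W\Pi$, and an \emph{imaginary root\/} if it lies in $WF$.
\end{definition}

\subsection{Indecomposable representations}
Let $d_e$ be the dimension of the locus, in the stack of representations of class $\alpha$, of indecomposables with an $e$-dimensional endomorphism algebra. The \emph{number of parameters\/} of the indecomposables of class $\alpha$ is $\max_e(d_e+e)$.

\begin{theorem}\label{th:Kac}
Let $\kk$ be a suitable algebraically closed field, and let $\alpha\in\Lambda$.

(i) There is an indecomposable representation of $\Gamma$ over $\kk$ of class $\alpha$ if and only if $\alpha$ is a root.

(ii) If $\alpha$ is a root, then the number of parameters of these indecomposables is $p(\alpha)$. If $\alpha$ is a real root, then the indecomposable is unique up to isomorphism.
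\end{theorem}

\subsection{Kac polynomials}\label{sect:IntroPoly}
Put $\varphi_n(z):=(1-z)\cdots(1-z^n)$, and for $\gamma\in\Lambda$ put
\[
  h_\gamma(z):=\frac{\prod_{j\in J}\varphi_{\bar\gamma_j}(z)}{\prod_{i\in I}\varphi_{\gamma_i}(z)}.
\]
Our generating function is
\begin{equation}\label{eq:Omega}
  \Omega(q,t):=\sum_{\gamma_1,\gamma_2,\ldots}\;\prod_{k\ge1}q^{-\langle\beta_k,\beta_k\rangle}\,h_{\gamma_k}(q^{-1})\,t^{\beta_k},
  \qquad\beta_k:=\gamma_k+\gamma_{k+1}+\ldots,
\end{equation}
where the sum is over the sequences in $\Lambda$ with finitely many nonzero terms. We view $\Omega$ as an element of $\Z((q^{-1}))[[\Lambda]]$. We use the plethystic exponential
\[
  \Exp\Bigl(\sum c_{n,\alpha}q^nt^\alpha\Bigr):=\prod(1-q^nt^\alpha)^{-c_{n,\alpha}}
\]
and its inverse $\Log f=\sum_{l\ge1}\frac{\mu(l)}l\log f(q^l,t^l)$.

\begin{theorem}\label{th:Poly}
For every nonzero $\alpha\in\Lambda$ there is $A_\alpha\in\Z[q]$ such that, for every suitable finite field $\F_q$, the number of isomorphism classes of absolutely indecomposable representations of $\Gamma$ of class $\alpha$ is $A_\alpha(q)$. We have
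\begin{equation}\label{eq:Hua}
  \sum_{\alpha\ne0}A_\alpha(q)t^\alpha=(q-1)\Log\Omega(q,t).
\end{equation}
If $\alpha$ is not a root, then $A_\alpha=0$. If $\alpha$ is a root, then $A_\alpha$ is monic of degree $p(\alpha)$ and depends only on the $W$-orbit of $\alpha$.
\end{theorem}

\subsection{Positivity and the constant term}
We call $\alpha\in\Lambda$ \emph{pure\/} if $\chi(\beta)>0$ for every nonzero summand $\beta$ of $\alpha$. It is enough to check this for atoms.

\begin{theorem}\label{th:Positivity}
(i) If $\alpha$ is pure, then $A_\alpha$ has nonnegative coefficients.

(ii) All the polynomials $A_\alpha$ have nonnegative coefficients if and only if $\chi(\beta)>0$ for every atom $\beta$.
\end{theorem}

The matrix $(2\langle\varepsilon,\varepsilon'\rangle)_{\varepsilon,\varepsilon'\in\Pi}$ is a symmetric generalized Cartan matrix, see Lemma~\ref{lm:Atoms}. Let $\mathfrak g$ be its Kac--Moody algebra, and let $\mathfrak g_d$, where $0\ne d\in\Z_{\ge0}^\Pi$, be its positive weight spaces. Write $[d]:=\sum_\varepsilon d_\varepsilon\varepsilon\in\Lambda$.

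\begin{theorem}\label{th:Constant}
If $\alpha$ is pure, then $A_\alpha(0)=\sum_{[d]=\alpha}\dim\mathfrak g_d$.
\end{theorem}

Suppose, for example, that all vertex groups are abelian. Then $\chi(\cl(M))$ is the product of $\dim M$ and the Euler characteristic of the graph, so positivity holds for all classes exactly when the graph is a tree. This covers $\PSL_2(\Z)=C_2*C_3$, $\SL_2(\Z)=C_4*_{C_2}C_6$, and all free products of finite abelian groups. Further examples are in Section~\ref{sect:Examples}.

\subsection{Earlier work}
For quivers, Kac's conjectures were proved for indivisible dimension vectors by Crawley-Boevey and Van den Bergh~\cite{CBV}. In general, the constant term conjecture is due to Hausel~\cite{Hausel}, and positivity to Hausel, Letellier, and Rodriguez-Villegas~\cite{HLRV}. Davison gave another proof of positivity, using cohomological Donaldson--Thomas theory~\cite{DavisonKac,DavisonPreproj}.

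The analogy between quivers and virtually free groups was developed by Le Bruyn~\cite{LeBruyn}, who studied the monoid $\Lambda$, its Euler form, and the classes of simple representations. Mozgovoy and Reineke~\cite{MR} counted representations of free groups over finite fields; for a free group, formula~\eqref{eq:Hua} is~\cite[Thm.~1.5]{MR}. Korthauer~\cite{Korthauer} extended their counts of simple and semisimple representations to all virtually free groups. The prototype of~\eqref{eq:Hua} is Hua's formula~\cite{Hua}, and a version for semistable representations of quivers is given in~\cite{Hua2}.

\subsection{Overview of the argument}
In Section~\ref{sect:Model} we identify representations of $\Gamma$ with those representations of a quiver for which certain block matrices are invertible. Kac's theorem for this quiver does not tell us whether any of its indecomposables satisfies the invertibility condition, so we work inside the subcategory throughout.

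In Section~\ref{sect:Pairs} we obtain~\eqref{eq:Hua} by counting objects with a nilpotent endomorphism in two ways, as in~\cite{Hua} and~\cite{Schiffmann}. In Section~\ref{sect:Reflections} we prove invariance under $W$. We use the filtration that underlies Ringel's universal extension functors~\cite{Ringel}; a reflection then amounts to replacing two Grassmannians with the Grassmannians of complementary dimensions. Section~\ref{sect:Fundamental} treats the fundamental region by Kac's inequality. The additional point there is that different expansions of the same class must be compared.

For positivity we follow Davison's strategy, which reduces the question to the vanishing of the odd cohomology of the stack of nilpotent pairs. For a quiver this vanishing is automatic. For $\Gamma$ it is governed by a Koszul complex on differences of Chern classes, and we show in Section~\ref{sect:Cohomology} that these differences form a regular sequence for pure classes. In Section~\ref{sect:BPS} we show that the constant term is concentrated at finitely many points of a moduli space, near which the problem becomes one about a quiver.

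\subsection{Notations and conventions}
All representations are finite-dimensional. In Sections~\ref{sect:Cohomology} and~\ref{sect:BPS} the ground field is $\C$ and cohomology has rational coefficients. Symmetric algebras of graded spaces are taken with the Koszul sign rule. For a graded space $H$ concentrated in even degrees, we set $P(H):=\sum_n\dim H^{2n}q^n$. In particular, $P(H_c(B\Gm))=q^{-1}+q^{-2}+\ldots=(q-1)^{-1}$.

\section{A linear algebra model}\label{sect:Model}

\subsection{The category $\cC$}
Let $\kk$ be any field. For a collection of vector spaces $(V_i)_{i\in I}$ set $V_j^\pm:=\bigoplus_iV_i^{\oplus m_{ji}^\pm}$. A collection of linear maps $x_j\colon V_j^-\to V_j^+$, $j\in J$, is the same as a representation of the quiver $Q$ with the vertex set $I$ and with $\sum_jm^-_{ji}m^+_{ji'}$ arrows from $i$ to $i'$. Let $\cC(\kk)$ be the full subcategory of the representations of $Q$ for which every $x_j$ is an isomorphism.

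\begin{lemma}\label{lm:Model}
If $\kk$ is suitable, then $\cC(\kk)$ is equivalent to the category of representations of $\Gamma$ over $\kk$. The equivalence commutes with field extensions and takes dimension vectors to classes.
\end{lemma}
\begin{proof}
By the definition of the fundamental group of a graph of groups~\cite[Ch.~I, Sect.~5.1]{Serre}, representations of $\Gamma$ are equivalent to collections of $G_v$-modules $M_v$ with $G_e$-isomorphisms $M_{s(e)}\to M_{t(e)}$. Now pass to the multiplicity spaces of the irreducible modules and use Schur's lemma.
\end{proof}

From now on we work with $\cC(\kk)$ for an arbitrary field $\kk$, and we write $\cl$ for the dimension vector. The functors $V\mapsto V_j^\pm$ are exact, so $\cC(\kk)$ is closed under kernels, cokernels, and extensions. Thus it is an abelian category, in which $\Ext^1$ is right exact in both arguments and
\begin{equation}\label{eq:Euler}
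  \dim\Hom(M,N)-\dim\Ext^1(M,N)=\langle\cl(M),\cl(N)\rangle.
\end{equation}
The words ``subobject'' and ``simple'' refer to this category. Objects of class $\alpha$ correspond to the orbits of $L_\alpha$ on $R_\alpha$, where
\[
  L_\alpha:=\prod_{i\in I}\GL_{\alpha_i},\qquad R_\alpha:=\prod_{j\in J}\GL_{\bar\alpha_j}.
\]
In particular, every class is realized over every field.

\begin{lemma}\label{lm:Atoms}
(i) If $\beta$ is an atom, then every object of class $\beta$ is absolutely simple and $\langle\beta,\beta\rangle\le1$. If $\beta'$ is a different atom, then $\langle\beta,\beta'\rangle\le0$.

(ii) For $\varepsilon\in\Pi$ there is a unique object $S_\varepsilon$ of class $\varepsilon$, and $\Ext^1(S_\varepsilon,S_\varepsilon)=0$.

(iii) If $S$ is simple and $\langle\cl(S),\cl(S)\rangle=1$, then $\cl(S)\in\Pi$.
\end{lemma}
\begin{proof}
Part~(i) follows from the definition of an atom, Schur's lemma, and~\eqref{eq:Euler}. If $S$ is as in~(iii) and $\cl(N)=\cl(S)$, then $\Hom(S,N)\ne0$ by~\eqref{eq:Euler}, so $N\simeq S$. Hence no object of this class is a nontrivial direct sum. This gives~(iii) and, together with~(i) and~\eqref{eq:Euler}, also~(ii).
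\end{proof}

\section{Objects with nilpotent endomorphisms}\label{sect:Pairs}
For any prime power $q$, let $A_\alpha(q)$ be the number of isomorphism classes of absolutely indecomposable objects of $\cC(\F_q)$ of class $\alpha$. In this section we show that this function is a polynomial.

\subsection{Galois descent}\label{sect:Descent}
We use the following standard consequences of Lang's theorem (see~\cite{Kac83,Hua}). The number $A_\alpha(q)$ is the number of Frobenius-stable isomorphism classes of indecomposables of class $\alpha$ over $\overline\F_q$. If $N\in\cC(\F_q)$ is indecomposable and the residue field of $\End(N)$ has $q_N=q^r$ elements, then $N$ splits over $\overline\F_q$ into the sum of a Frobenius orbit of $r$ indecomposables. Every orbit arises from exactly one $N$. Therefore, for any function $g$,
\begin{equation}\label{eq:Descent}
  \sum_N\sum_{k\ge1}\frac{g(q_N^k)}k\,t^{k\cl(N)}=\sum_{l\ge1}\sum_{\alpha\ne0}\frac{g(q^l)A_\alpha(q^l)}l\,t^{l\alpha},
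\end{equation}
where $N$ ranges over the indecomposables of $\cC(\F_q)$.

\subsection{Jordan strata}\label{sect:Strata}
Let $\Nil_\alpha$ be the stack of pairs $(M,\omega)$, where $M$ is an object of class $\alpha$ and $\omega$ is a nilpotent endomorphism of $M$. Let $\gamma_{k,i}$ be the number of Jordan blocks of size $k$ of $\omega$ on $V_i$. Since $x_j$ intertwines the operators induced on $V_j^-$ and $V_j^+$, each vector $\gamma_k$ lies in $\Lambda$. We get a finite stratification of $\Nil_\alpha$ by locally closed substacks $\Nil(\gamma_\bullet)$, where $\sum_kk\gamma_k=\alpha$.

Fix $\omega$ of type $\gamma_\bullet$. Then $\Nil(\gamma_\bullet)=[R^\omega/L^\omega]$, where $L^\omega\subset L_\alpha$ is the centralizer of $\omega$, and $R^\omega\subset R_\alpha$ consists of the tuples intertwining $\omega$. The variety $R^\omega$ is a trivial torsor under the product of the centralizers of $\omega$ in the groups $\GL(V_j^-)$. The centralizer of a nilpotent operator with $g_k$ blocks of size $k$ has Levi subgroup $\prod_k\GL_{g_k}$, and it has
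\[
  \prod_kq^{(g_k+g_{k+1}+\ldots)^2}\varphi_{g_k}(q^{-1})
\]
points over $\F_q$, see~\cite[Ch.~II, (1.6)]{Macdonald}. Hence $\Nil(\gamma_\bullet)$ is smooth of dimension $-\sum_k\langle\beta_k,\beta_k\rangle$, and $|R^\omega(\F_q)|/|L^\omega(\F_q)|$ is the coefficient of the corresponding term of~\eqref{eq:Omega}.

\begin{proposition}\label{pr:Hua}
The functions $A_\alpha(q)$ are polynomials with integer coefficients, and they satisfy~\eqref{eq:Hua}.
\end{proposition}
\begin{proof}
By the above, $\Omega(q,t)=\sum_M\nu(M)|\Aut M|^{-1}t^{\cl(M)}$, where $M$ ranges over the isomorphism classes in $\cC(\F_q)$ and $\nu(M)$ is the number of nilpotent endomorphisms of $M$. Write $M=\bigoplus_NN^{\oplus n_N}$. Nilpotence and invertibility can be checked modulo the radical of $\End(M)$, and there are $q^{n(n-1)}$ nilpotent $n\times n$ matrices over $\F_q$. So, by Euler's identity,
\[
  \Omega(q,t)=\prod_N\sum_{n\ge0}\frac{q_N^{n(n-1)}\,t^{n\cl(N)}}{|\GL_n(\F_{q_N})|}
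  =\prod_N\exp\sum_{k\ge1}\frac{t^{k\cl(N)}}{k(q_N^k-1)}.
\]
Apply~\eqref{eq:Descent} with $g(z)=(z-1)^{-1}$ and use M\"obius inversion. We get~\eqref{eq:Hua} for every prime power $q$. Thus $A_\alpha$ is a rational function taking integer values at all prime powers, so it is a polynomial. Its coefficients are integers because $\Log\Omega\in\Z((q^{-1}))[[\Lambda]]$.
\end{proof}

\section{Reflections}\label{sect:Reflections}
In this section we fix $\varepsilon\in\Pi$, set $S:=S_\varepsilon$, and work over $\F_q$. We call an object \emph{$S$-free\/} if it has no direct summand isomorphic to $S$.

\subsection{Cores}
Let $M$ be $S$-free. Let $U\subset M$ be the sum of the images of all morphisms $S\to M$, and let $K\subset M$ be the intersection of the kernels of all morphisms $M\to S$. Then $U\simeq S^u$ and $M/K\simeq S^v$ for some $u$ and $v$. Every composition $S\to M\to S$ vanishes, so $U\subset K$. We call $C:=K/U$ the \emph{core\/} of $M$, and $(u,v)$ its \emph{type}. Since $\Ext^1(S,S)=0$, we have $\Hom(S,M/U)=0$ and $\Hom(K,S)=0$. Hence
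\begin{equation}\label{eq:Core}
  \Hom(S,C)=\Hom(C,S)=0.
\end{equation}

\begin{lemma}\label{lm:Grassmannians}
Let $C$ satisfy~\eqref{eq:Core}. The isomorphism classes of $S$-free objects of type $(u,v)$ with core isomorphic to $C$ are in bijection with the orbits of $\Aut(C)$ on
\[
  \Gr(u,\Ext^1(C,S))\times\Gr(v,\Ext^1(S,C)).
\]
\end{lemma}
\begin{proof}
An extension $0\to S^u\to K\to C\to0$ is given by a $u$-tuple in $\Ext^1(C,S)$. This tuple is linearly independent if and only if $\Hom(K,S)=0$. The map $\Ext^1(S,K)\to\Ext^1(S,C)$ is surjective by right exactness and injective because $\Ext^1(S,S)=0$. Thus an extension $0\to K\to M\to S^v\to0$ is given by a $v$-tuple in $\Ext^1(S,C)$. This tuple is linearly independent if and only if every morphism $S\to M$ lands in $K$, and hence, by~\eqref{eq:Core}, in $S^u$.

We see that both tuples are linearly independent exactly when $M$ is $S$-free and $S^u\subset K\subset M$ is the filtration defined above. Isomorphisms preserve this filtration. So two such objects are isomorphic if and only if their tuples differ by an element of $\GL_u\times\Aut(C)\times\GL_v$; for the ``if'' part, one lifts this element first to the objects $K$ and then, using the bijection above, to the objects $M$.
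\end{proof}

\subsection{Invariance under the Weyl group}
Set $A_\alpha:=0$ for $\alpha\in\Z\Lambda$ outside of $\Lambda\setminus\{0\}$.

\begin{proposition}\label{pr:Reflection}
If $\alpha\in\Z\Lambda$ and $\alpha\ne\pm\varepsilon$, then $A_{s_\varepsilon(\alpha)}=A_\alpha$.
\end{proposition}
\begin{proof}
Let $C$ satisfy~\eqref{eq:Core}. Both $\Ext^1(C,S)$ and $\Ext^1(S,C)$ have dimension $a:=-\langle\cl(C),\varepsilon\rangle$, and
\[
  s_\varepsilon\bigl(\cl(C)+(u+v)\varepsilon\bigr)=\cl(C)+\bigl((a-u)+(a-v)\bigr)\varepsilon.
\]
An element of $\GL_a(\F_q)$ is conjugate to its transpose, so it preserves as many subspaces of dimension $u$ as of dimension $a-u$. By Lemma~\ref{lm:Grassmannians} and Burnside's formula, there are equally many $S$-free objects with core $C$ of types $(u,v)$ and $(a-u,a-v)$.

It follows that the generating series of isomorphism classes of $S$-free objects is supported on the monoid $\Lambda\cap s_\varepsilon\Lambda$ and is invariant under the automorphism $s_\varepsilon$ of this monoid. The same is then true for its logarithm. The series equals $\prod_{N\not\simeq S}(1-t^{\cl(N)})^{-1}$. By~\eqref{eq:Descent}, the coefficient of $t^\alpha$ in its logarithm is $\sum_{l|\alpha}l^{-1}A'_{\alpha/l}(q^l)$, where $A'_\varepsilon:=0$ and $A'_\beta:=A_\beta$ for $\beta\ne\varepsilon$. Induction on the divisibility of $\alpha$ gives $A'_{s_\varepsilon(\alpha)}=A'_\alpha$.
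\end{proof}

\section{The fundamental region}\label{sect:Fundamental}
The goal of this section is Proposition~\ref{pr:Fundamental}, which computes the leading term of $A_\alpha$ for $\alpha\in F$. All objects are defined over an algebraic closure of a finite field.

\subsection{Classes of simple objects}
Let $\beta$ be a summand of $\alpha$, and let $Z_\beta\subset R_\alpha$ be the set of objects having a subobject of class $\beta$. The next lemma is a version of an argument of Schofield~\cite[Sect.~3]{Schofield}.

\begin{lemma}\label{lm:Sub}
The set $Z_\beta$ is closed of codimension at least $-\langle\beta,\alpha-\beta\rangle$. If $\Ext^1(M,N)=0$ for some $M$ of class $\beta$ and $N$ of class $\alpha-\beta$, then $Z_\beta=R_\alpha$.
\end{lemma}
\begin{proof}
Consider the variety of pairs consisting of $x\in R_\alpha$ and a $Q$-subrepresentation of $x$ of dimension vector $\beta$. Such a subrepresentation lies in $\cC$, because the maps $x_j$ on it are injective maps between spaces of equal dimension. This variety is projective over $R_\alpha$. It is also open in a vector bundle over a product of Grassmannians, so it is smooth of dimension $\dim R_\alpha+\langle\beta,\alpha-\beta\rangle$. This proves the first statement. At the point $(M\oplus N,M)$, the cokernel of the differential of the projection to $R_\alpha$ is $\Ext^1(M,N)$. Since $R_\alpha$ is irreducible, the second statement follows.
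\end{proof}

A \emph{partial sum\/} of an expansion $\alpha=\sum n_a\beta_a$ is an element $\beta=\sum k_a\beta_a$, different from $0$ and $\alpha$, with integers $0\le k_a\le n_a$.

\begin{lemma}\label{lm:Simple}
(i) Assume that $\langle\beta,\alpha-\beta\rangle<0$ for all partial sums $\beta$ of some expansion of $\alpha$. Then there is a simple object of class $\alpha$.

(ii) Every expansion of the class of a simple object is connected.

(iii) The class of an indecomposable object has a connected expansion.
\end{lemma}
\begin{proof}
(i) Let $M$ be a direct sum of simple objects realizing the expansion. Let $\beta\ne0,\alpha$ be a summand of $\alpha$. If $M\in Z_\beta$, then $\beta$ is a partial sum, so $Z_\beta$ has positive codimension. If $M\notin Z_\beta$, then $Z_\beta$ is again a proper closed subset. Hence these finitely many sets do not cover $R_\alpha$.

(ii) A disconnected expansion of $\alpha$ gives nonzero semisimple objects $M$ and $N$ such that $\cl(M)+\cl(N)=\alpha$, $\Hom(M,N)=0$, and $\langle\cl(M),\cl(N)\rangle=0$. Then $\Ext^1(M,N)=0$, and no object of class $\alpha$ is simple by Lemma~\ref{lm:Sub}.

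(iii) Join two non-isomorphic composition factors of the object if there is a nonsplit extension between them, that is, if their classes pair negatively. The resulting graph is connected, since the object is indecomposable. Choose an expansion of the class of each factor; it is connected by~(ii). If two factors are joined, then an atom in the first expansion pairs negatively with an atom in the second, so these atoms are equal or joined. Thus the sum of the chosen expansions, taken with multiplicities, is connected.
\end{proof}

\subsection{Kac's inequality}
\begin{lemma}\label{lm:Inequality}
Let $\alpha\in F$. Then $\langle\alpha,\beta\rangle\le0$ for all $\beta\in\Lambda$. Assume in addition that $\langle\alpha,\alpha\rangle<0$ or that $\alpha$ is indivisible. Then there is a simple object of class $\alpha$, and $\langle\beta,\alpha-\beta\rangle<0$ for every summand $\beta\ne0,\alpha$.
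\end{lemma}
\begin{proof}
By Lemma~\ref{lm:Atoms}(i), an atom outside of $\Pi$ pairs nonpositively with all atoms. Together with the definition of $F$, this gives the first statement.

Let $\beta=\sum k_a\beta_a$ be a partial sum of a connected expansion $\alpha=\sum n_a\beta_a$, and set $r_a:=k_a/n_a$. As in~\cite{Kac80}, we have
\[
  \langle\beta,\alpha-\beta\rangle=\sum_an_ar_a(1-r_a)\langle\beta_a,\alpha\rangle
  +\sum_{a<b}n_an_b(r_a-r_b)^2\langle\beta_a,\beta_b\rangle.
\]
Every term is nonpositive. Suppose that all of them vanish. By connectedness, all $r_a$ are equal to one number $r$, and $0<r<1$. Then $\beta=r\alpha$, so $\alpha$ is divisible, and $\langle\beta_a,\alpha\rangle=0$ for all $a$, so $\langle\alpha,\alpha\rangle=0$. This contradicts our assumption. Hence $\langle\beta,\alpha-\beta\rangle<0$.

By Lemma~\ref{lm:Simple}(i) there is a simple object of class $\alpha$. By Lemma~\ref{lm:Simple}(ii), \emph{all\/} expansions of $\alpha$ are then connected. It remains to note that every summand $\beta\ne0,\alpha$ is a partial sum of some expansion.
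\end{proof}

\subsection{Isotropic classes}
\begin{lemma}\label{lm:Indivisible}
Let $\eta$ be the class of a simple object, and assume that $\langle\eta,\eta\rangle=0$. Then $\eta$ is indivisible and lies in $F$.
\end{lemma}
\begin{proof}
Write $\eta=n\delta$ with $\delta$ indivisible; clearly $\delta\in\Lambda$. The simple object has no nonzero morphisms to any $S_\varepsilon$, so $\langle\delta,\varepsilon\rangle\le0$ for all $\varepsilon\in\Pi$. An expansion of $\delta$ gives an expansion of $\eta$ with the same atoms, so it is connected by Lemma~\ref{lm:Simple}(ii). Thus $\delta\in F$.

By Lemma~\ref{lm:Inequality}, simple objects form a nonempty open subset of $R_\delta$. Their orbits have codimension $p(\delta)=1$, so there are infinitely many of them. By~\eqref{eq:Euler}, non-isomorphic simple objects of class $\delta$ have no nonsplit extensions. If $n\ge2$, then Lemma~\ref{lm:Sub} gives $Z_\delta=R_\eta$, a contradiction.
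\end{proof}

\begin{lemma}\label{lm:Affine}
Let $(c_{ab})$ be a symmetric integer matrix with connected graph, such that $c_{aa}\le1$ and $c_{ab}\le0$ for $a\ne b$. Assume that it annihilates a vector $(n_a)$ with positive entries. Then the matrix is $(0)$ or $\bigl(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\bigr)$.
\end{lemma}
\begin{proof}
Assume that the size is at least two. Every row has a negative entry, so $c_{aa}=1$ and $n_a=\sum_{b\ne a}|c_{ab}|n_b$. If $n_a$ is minimal, then $a$ has a single neighbor $b$, and we have $c_{ab}=-1$ and $n_b=n_a$. The same argument now applies to $b$.
\end{proof}

\begin{lemma}\label{lm:Isotropic}
Let $\alpha=n\delta\in F$, where $\delta$ is indivisible and $\langle\delta,\delta\rangle=0$. Then $\delta\in F$ and $A_\alpha=A_\delta$.
\end{lemma}
\begin{proof}
Since $\langle\alpha,\alpha\rangle=0$, the first statement of Lemma~\ref{lm:Inequality} shows that $\alpha$ is orthogonal to all its summands. By Lemma~\ref{lm:Affine} applied to a connected expansion, $\alpha$ is a multiple of an atom or of $\varepsilon+\varepsilon'$, where $\varepsilon,\varepsilon'\in\Pi$ and $\langle\varepsilon,\varepsilon'\rangle=-1$. Elements of both kinds are classes of simple objects by Lemma~\ref{lm:Simple}(i). So, by Lemma~\ref{lm:Indivisible}, this element equals $\delta$ and lies in $F$.

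Now let $M$ be an indecomposable of class $\alpha$. Apply Lemma~\ref{lm:Affine} to the classes of its non-isomorphic composition factors, and use Lemmas~\ref{lm:Atoms}(iii) and~\ref{lm:Indivisible} as above. There are two cases. Either there is a single factor, of class $\delta$, or there are two factors $S_\varepsilon$ and $S_{\varepsilon'}$ with $\varepsilon+\varepsilon'=\delta$. The objects with such composition factors form a hereditary length category whose Ext-quiver is an oriented cycle with one or two vertices. This category is equivalent to the category of nilpotent representations of the cycle, see~\cite{Gabriel}. Its indecomposables are uniserial, and there is exactly one with a given socle and a given length.

Thus $M$ has a unique subobject of class $\delta$. Passing to this subobject gives a Frobenius-equivariant bijection between the isomorphism classes of indecomposables of classes $n\delta$ and $\delta$. It remains to use Section~\ref{sect:Descent}.
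\end{proof}

\subsection{The leading term}
\begin{proposition}\label{pr:Fundamental}
If $\alpha\in F$, then $A_\alpha$ is monic of degree $p(\alpha)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lm:Isotropic} we may assume that $\langle\alpha,\alpha\rangle<0$ or that $\alpha$ is indivisible. By~\eqref{eq:Omega}, the coefficient of $t^\alpha$ in $\Log\Omega$ is a finite linear combination of series of the form
\[
  q^{-\sum_k\langle\eta_k,\eta_k\rangle}\bigl(1+O(q^{-1})\bigr),
\]
where the $\eta_k$ are nonzero elements of $\Lambda$ with sum $\alpha$. Exactly one of these series has a single $\eta_k$, and it occurs with coefficient~$1$. For all the others, Lemma~\ref{lm:Inequality} gives
\[
  \langle\alpha,\alpha\rangle-\sum_k\langle\eta_k,\eta_k\rangle=\sum_k\langle\eta_k,\alpha-\eta_k\rangle<0.
\]
So the leading term of this coefficient is $q^{-\langle\alpha,\alpha\rangle}$, and we conclude by Proposition~\ref{pr:Hua}.
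\end{proof}

\section{Cohomology of the stacks of nilpotent pairs}\label{sect:Cohomology}
Recall that a class is pure if $\chi$ is positive on all its nonzero summands. We show that for such classes the coefficients of $\Omega$ are Poincar\'e series.

\subsection{A regular sequence of Chern classes}
\begin{lemma}\label{lm:Regular}
If $\gamma$ is pure, then $H^*([R_\gamma/L_\gamma])$ is concentrated in even degrees, and $\sum_n\dim H^{2n}([R_\gamma/L_\gamma])z^n=h_\gamma(z)$.
\end{lemma}
\begin{proof}
Denote the group $R_\gamma$ by $G$. Then $L_\gamma$ acts on $G$ through the homomorphism $L_\gamma\to G\times G$ given by the representations $V_j^\pm$. Hence $[R_\gamma/L_\gamma]$ is the pullback of the diagonal $BG\to BG\times BG$ to $BL_\gamma$. The second page of the Eilenberg--Moore spectral sequence of this square is the Koszul homology of $H^*(BL_\gamma)$ with respect to the elements
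\begin{equation}\label{eq:Chern}
  c_r(V_j^+)-c_r(V_j^-),\qquad j\in J,\quad 1\le r\le\bar\gamma_j.
\end{equation}
It is enough to show that they form a regular sequence. Indeed, the spectral sequence then degenerates, and the quotient of $H^*(BL_\gamma)$ by these elements has Hilbert series $h_\gamma(z)$.

The ring $H^*(BL_\gamma)$ is a graded polynomial ring in $\sum_i\gamma_i$ variables, and~\eqref{eq:Chern} consists of $\sum_j\bar\gamma_j$ homogeneous elements of positive degree. So we need to check that their common zero locus has dimension $\chi(\gamma)$. We may do this on the finite cover whose coordinates are the Chern roots $z_{i,a}$, where $i\in I$ and $1\le a\le\gamma_i$.

The Chern roots of $V_j^\pm$ form a list in which $z_{i,a}$ occurs $m_{ji}^\pm$ times. The elements~\eqref{eq:Chern} vanish at a point if and only if, for each $j$, there is a bijection between the two lists that preserves the values at this point. Fix such bijections, and consider the graph whose vertices are the pairs $(i,a)$ and whose edges are the matched pairs of entries; loops and multiple edges are allowed. Its Euler characteristic is $\chi(\gamma)$. The chosen bijections define a linear subspace, whose dimension is the number of connected components of the graph.

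For a connected component, let $\beta_i$ be the number of its vertices of the form $(i,a)$. It has $(m^+\beta)_j=(m^-\beta)_j$ edges coming from $j$. Thus $\beta$ is a nonzero summand of $\gamma$, and $\chi(\beta)$ is the Euler characteristic of the component. This number is positive by assumption, so it equals~$1$. Therefore the graph has exactly $\chi(\gamma)$ components, and the zero locus is a finite union of linear subspaces of dimension $\chi(\gamma)$.
\end{proof}

\subsection{The Poincar\'e series}
\begin{proposition}\label{pr:Even}
If $\alpha$ is pure, then $H_c(\Nil_\alpha)$ is concentrated in even degrees, and $P(H_c(\Nil_\alpha))$ is the coefficient of $t^\alpha$ in $\Omega$.
\end{proposition}
\begin{proof}
Consider a stratum $\Nil(\gamma_\bullet)=[R^\omega/L^\omega]$ from Section~\ref{sect:Strata}. Write $V_i=\bigoplus_k\C^{\gamma_{k,i}}\otimes\C[\omega]/\omega^k$. We get compatible embeddings $\prod_kR_{\gamma_k}\subset R^\omega$ and $\prod_kL_{\gamma_k}\subset L^\omega$. They are homotopy equivalences, being isomorphic to embeddings of Levi subgroups. So
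\[
  H^*(\Nil(\gamma_\bullet))\simeq\bigotimes_kH^*([R_{\gamma_k}/L_{\gamma_k}]).
\]
Each $\gamma_k$ is a summand of $\alpha$, hence pure. The stratum is smooth of dimension $-\sum_k\langle\beta_k,\beta_k\rangle$. By Lemma~\ref{lm:Regular} and Poincar\'e duality, its cohomology with compact support is even, and
\[
  P(H_c(\Nil(\gamma_\bullet)))=\prod_kq^{-\langle\beta_k,\beta_k\rangle}h_{\gamma_k}(q^{-1}).
\]
All connecting homomorphisms in the long exact sequences of the stratification vanish by parity, and the proposition follows.
\end{proof}

\section{BPS sheaves}\label{sect:BPS}

\subsection{Recollection on cohomological integrality}\label{sect:Recollection}
In this subsection $Q$ is any quiver and $\theta$ is an integral linear form on its dimension vectors. A representation is \emph{semistable\/} if $\theta$ vanishes on it and is nonpositive on all subrepresentations. Let $E_d$ be the space of representations of dimension vector $d$, let $L_d$ be the base change group, and let $\mu\colon E_d\times E_d^*\to\Lie(L_d)^*$ be the moment map.

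Points $(x,y)$ of $E_d\times E_d^*$ are representations of the doubled quiver. Let $\pi\colon[\mu^{-1}(0)^{ss}/L_d]\to X_d$ be the morphism to the coarse moduli space, and set
\[
  \cK_d:=\pi_!\Q[2\dim E_d-2\dim L_d].
\]
Points $(x,y,\omega)$ of $E_d\times E_d^*\times\Lie(L_d)$ are representations of the tripled quiver, which is symmetric. On the stack of its semistable representations we have the function $f:=\mu(x,y)(\omega)$ and the perverse sheaf of vanishing cycles $\cP_d:=\phi_f\Q[2\dim E_d]$. Let $\tilde\pi$ be the morphism from this stack to its coarse moduli space $\tilde X_d$. Let $\iota\colon X_d\times\A^1\to\tilde X_d$ be the embedding for which $\omega$ is a scalar.

Direct sum makes $\bigsqcup_dX_d$ and $\bigsqcup_d\tilde X_d$ into commutative monoids with finite addition maps. Symmetric algebras of complexes are taken with respect to the convolution on these monoids.

\begin{theorem}[Davison--Meinhardt, Davison]\label{th:BPS}
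There are semisimple perverse sheaves $\cB_d$ on $X_d$, $d\ne0$, with the following properties.

(i) $\bigoplus_d\tilde\pi_!\cP_d\simeq\Sym\bigl(\bigoplus_{d\ne0}\iota_*(\cB_d\boxtimes\Q_{\A^1})\otimes H_c(B\Gm)\bigr)$.

(ii) $\bigoplus_d\cK_d\simeq\Sym\bigl(\bigoplus_{d\ne0}\cB_d\otimes H_c(B\Gm)[-2]\bigr)$.

(iii) If $\theta=0$, then $H_c(X_d,\cB_d)$ is concentrated in even degrees, and $P(H_c(X_d,\cB_d))$ is the Kac polynomial of $Q$ for the dimension vector $d$.
\end{theorem}

Part~(i) is the compactly supported form of~\cite[Thm.~A]{DM}, combined with the description of the BPS sheaves of a tripled quiver in~\cite[Sect.~4]{DavisonPreproj}. For~(ii) and~(iii) see~\cite{DavisonPreproj}, and for semisimplicity see~\cite[Thm.~A and Sect.~4]{DavisonLie}.

We also need dimensional reduction~\cite[Appendix~A]{DavisonCoHA}. Let $Y\subset E_d\times\Lie(L_d)$ be an invariant locally closed subset such that $Y\times E_d^*$ consists of semistable points. Let $Y_0\subset Y$ be the set of pairs $(x,\omega)$ such that $\omega$ is an endomorphism of $x$. Then, since $f$ is linear in $y$,
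\begin{equation}\label{eq:DimRed}
  H_c([(Y\times E_d^*)/L_d],\cP_d)\simeq H_c([Y_0/L_d]).
\end{equation}

\subsection{Restriction to the invertible locus}
Let $Q$ be again the quiver of Section~\ref{sect:Model}, and take
\[
  \theta(d):=\sum_{j\in J}(m^-d-m^+d)_j.
\]
On a $Q$-subrepresentation of an object of $\cC$ all the maps $x_j$ are injective. So $\theta$ is nonpositive on it, and vanishes exactly when it lies in $\cC$. Consequently, a representation of the doubled or tripled quiver with $x\in R_\alpha$ is semistable, and a semistable representation has invertible maps $x_j$ if and only if all its stable factors do.

Thus the condition $x\in R_\alpha$ defines an open subset $X_\alpha^\circ\subset X_\alpha$, which is the affine quotient of $\mu^{-1}(0)\cap(R_\alpha\times E_\alpha^*)$. A direct sum lies in $\bigsqcup_\alpha X^\circ_\alpha$ if and only if both summands do. Set
\[
  B_\alpha:=H_c(X_\alpha^\circ,\cB_\alpha).
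\]

\begin{proposition}\label{pr:BPS}
If $\alpha\ne0$ is pure, then $B_\alpha$ is concentrated in even degrees, and $P(B_\alpha)=A_\alpha$.
\end{proposition}
\begin{proof}
For $\beta\in\Lambda$, let $Y_\beta$ be the set of pairs $(x,\omega)$ with $x\in R_\beta$ and $\omega\in\Lie(L_\beta)$ nilpotent. Both conditions can be checked on stable factors. So $[(Y_\beta\times E_\beta^*)/L_\beta]$ is the preimage of a locally closed subset $T_\beta\subset\tilde X_\beta$, and a direct sum lies in $T:=\bigsqcup_\beta T_\beta$ if and only if both summands do. We have $\iota^{-1}(T_\beta)=X_\beta^\circ\times\{0\}$.

Restrict the isomorphism of Theorem~\ref{th:BPS}(i) to $T$ and take cohomology with compact support. Base change, the K\"unneth formula, and~\eqref{eq:DimRed} give an isomorphism of $\Lambda\times\Z$-graded spaces
\[
  \bigoplus_{\beta\in\Lambda}H_c(\Nil_\beta)\simeq\Sym\Bigl(\bigoplus_{\beta\ne0}B_\beta\otimes H_c(B\Gm)\Bigr).
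\]
Let $\beta$ be a nonzero summand of $\alpha$. Then $\beta$ is pure, so $H_c(\Nil_\beta)$ is even by Proposition~\ref{pr:Even}. It contains $B_\beta\otimes H_c(B\Gm)$, so $B_\beta$ is even as well. Taking Poincar\'e series, we find
\[
  \Omega\equiv\Exp\Bigl(\sum_\beta\frac{P(B_\beta)}{q-1}\,t^\beta\Bigr),
\]
where $\beta$ ranges over the nonzero summands of $\alpha$, and the congruence is modulo the monomials whose exponents are not summands of $\alpha$. The coefficient of $t^\alpha$ in $\Log\Omega$ does not depend on such monomials. By Proposition~\ref{pr:Hua}, $P(B_\alpha)=A_\alpha$.
\end{proof}

\subsection{The degree zero part}
Let $\cU_d$ be the zeroth perverse cohomology sheaf of $\cK_d$. The addition maps are finite, so Theorem~\ref{th:BPS}(ii) gives
\begin{equation}\label{eq:U}
  \bigoplus_d\cU_d\simeq\Sym\Bigl(\bigoplus_{d\ne0}\cB_d\Bigr).
\end{equation}
In particular, $\cU_d$ is semisimple. If a connected group acts on $\mu^{-1}(0)^{ss}$ commuting with $L_d$, then $\cU_d$ and all its simple summands are equivariant. This applies to the action of $\Gm$ scaling $y$.

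In the next two lemmas $X$ is either $X_\alpha^\circ$, or $X_d$ for a symmetric quiver with $\theta=0$. In both cases $X$ is affine, and $\Gm$ contracts it to the closed subset $X_0$ of semisimple representations with $y=0$. We call $X_0$ the \emph{zero section}.

\begin{lemma}\label{lm:Artin}
Let $\cF$ be a simple $\Gm$-equivariant perverse sheaf on $X$ whose support is not contained in $X_0$. Then $H_c^0(X,\cF)=0$.
\end{lemma}
\begin{proof}
Let $\cF'$ be the Verdier dual of $\cF$. The space in question is dual to $H^0(X,\cF')$, which equals $H^0(X_0,\cF'|_{X_0})$ by the contraction principle. Since $\cF'$ has no quotients supported on $X_0$, its restriction lies in strictly negative perverse degrees. Now use Artin's vanishing theorem on the affine variety $X_0$.
\end{proof}

\begin{lemma}\label{lm:Local}
Consider a symmetric quiver with $\theta=0$. Every simple summand of $\cU_d$ supported on the zero section is the skyscraper sheaf at the origin. If the support of $d$ contains a vertex with a loop, then there are no such summands.
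\end{lemma}
\begin{proof}
Suppose that there are $c$ arrows in each direction between distinct vertices $a$ and $b$. In the doubled quiver, the arrows from $a$ to $b$ span a space of dimension $2c$, dual to the span of the arrows from $b$ to $a$. Thus $\GL_{2c}$ acts on $E_d\times E_d^*$, commuting with $L_d$ and preserving $\mu$. Similarly, $c$ loops at a vertex give an action of $\mathrm{Sp}_{2c}$. The product of these groups is connected, so it preserves the support of each summand. It contains an element interchanging the subspaces $y=0$ and $x=0$. Therefore a support contained in the zero section consists of semisimple representations with $x=y=0$.

If the support of $d$ contains a vertex with a loop, then adding scalars to this loop gives an action of $\mathbb G_a$ on $\mu^{-1}(0)$. This action moves the origin of $X_d$, which proves the second statement.
\end{proof}

Let $Q_\Pi$ be the quiver without loops with the vertex set $\Pi$ and with $-\langle\varepsilon,\varepsilon'\rangle$ arrows from $\varepsilon$ to each $\varepsilon'\ne\varepsilon$. It is symmetric, and its Kac--Moody algebra is $\mathfrak g$. The next proposition is an analogue of the description of the degree zero part of the BPS Lie algebra of a quiver in~\cite{DavisonLie}.

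\begin{proposition}\label{pr:DegreeZero}
For every nonzero $\alpha\in\Lambda$ we have $\dim B_\alpha^0=\sum_{[d]=\alpha}\dim\mathfrak g_d$.
\end{proposition}
\begin{proof}
Let $u_\alpha$ and $b_\alpha$ be the numbers of skyscraper summands of $\cU_\alpha|_{X_\alpha^\circ}$ and $\cB_\alpha|_{X_\alpha^\circ}$, counted with multiplicities. Define $u_d^\Pi$ and $b_d^\Pi$ in the same way for the quiver $Q_\Pi$ with $\theta=0$.

\emph{Step 1.} By Lemmas~\ref{lm:Artin} and~\ref{lm:Local}, $b_d^\Pi=\dim H_c^0(X_d,\cB_d)$. By Theorem~\ref{th:BPS}(iii), this is the constant term of the Kac polynomial of $Q_\Pi$. By Hausel's theorem~\cite{Hausel}, it equals $\dim\mathfrak g_d$.

\emph{Step 2.} A point of the zero section of $X_\alpha^\circ$ is a semisimple object $M=\bigoplus_aS_a^{\oplus d_a}$ of $\cC(\C)$. Let $Q_M$ be the quiver with $\dim\Ext^1(S_a,S_b)$ arrows from $a$ to $b$. It is symmetric by~\eqref{eq:Euler}. The normal space to the orbit of $M$ is $\Ext^1(M,M)$, which is the space $E_d$ for $Q_M$.

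By Luna's slice theorem, the stacks $[R_\alpha/L_\alpha]$ and $[E_d/L_d]$ become isomorphic over a common \'etale neighborhood of $M$ and of $0$ in their affine quotients. The stacks $[\mu^{-1}(0)/L]$ lying over them are their classical cotangent stacks. The formation of cotangent stacks, of their affine quotients, and of the sheaves $\cU$ commutes with this \'etale base change. Hence $\cU_\alpha$ near $M$ and $\cU_d$ near the origin are identified on a common \'etale neighborhood, compatibly with the zero sections.

By Lemma~\ref{lm:Local}, every simple summand of $\cU_\alpha|_{X^\circ_\alpha}$ supported on the zero section is therefore a skyscraper sheaf. Together with Lemma~\ref{lm:Artin}, this gives $\dim B_\alpha^0=b_\alpha$. Conversely, every skyscraper summand sits on the zero section by $\Gm$-equivariance. It can sit at $M$ only if $Q_M$ has no loops. By Lemma~\ref{lm:Atoms}, this means that $M=\bigoplus_\varepsilon S_\varepsilon^{\oplus d_\varepsilon}$ with $[d]=\alpha$, in which case $Q_M$ is the full subquiver of $Q_\Pi$ on the support of $d$. We conclude that
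\begin{equation}\label{eq:Compare}
  u_\alpha=\sum_{[d]=\alpha}u_d^\Pi.
\end{equation}

\emph{Step 3.} The addition maps are finite. So the support of any simple summand of a convolution of simple perverse sheaves has dimension equal to the sum of the dimensions of their supports. Thus~\eqref{eq:U} gives
\[
  \sum_\alpha u_\alpha t^\alpha=\prod_{\alpha\ne0}(1-t^\alpha)^{-b_\alpha},\qquad
  \sum_du_d^\Pi t^{[d]}=\prod_{d\ne0}(1-t^{[d]})^{-b_d^\Pi}.
\]
By~\eqref{eq:Compare} these series coincide, so $b_\alpha=\sum_{[d]=\alpha}b_d^\Pi$. It remains to use Step~1.
\end{proof}

\section{Proofs of the main theorems}
By Lemma~\ref{lm:Model}, it is enough to prove the corresponding statements about the categories $\cC(\kk)$.

\subsection{Proof of Theorem~\ref{th:Poly}}
Polynomiality and~\eqref{eq:Hua} are given by Proposition~\ref{pr:Hua}. By Proposition~\ref{pr:Reflection}, the function $\alpha\mapsto A_\alpha+A_{-\alpha}$ on $\Z\Lambda$ is $W$-invariant. On $\Lambda$ it coincides with $A_\alpha$. We have $A_\varepsilon=1$ and $p(\varepsilon)=0$ for $\varepsilon\in\Pi$, and the function $p$ is $W$-invariant. So the statement about roots follows from Proposition~\ref{pr:Fundamental}.

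Conversely, assume that $A_\alpha\ne0$ and $\alpha\notin\Pi$. We show that $\alpha$ is a root by induction on $\sum_i\alpha_i$. If $\langle\alpha,\varepsilon\rangle>0$ for some $\varepsilon\in\Pi$, then $A_{s_\varepsilon(\alpha)}=A_\alpha\ne0$. Hence $s_\varepsilon(\alpha)$ is a smaller element of $\Lambda$, and it is a root by induction. Otherwise $\alpha\in F$ by Lemma~\ref{lm:Simple}(iii). \qed

\subsection{Proof of Theorem~\ref{th:Kac}}
Regard $R_\alpha$ as a scheme over $\Z$. Let $R_{\alpha,e}\subset R_\alpha$ be the constructible set of absolutely indecomposable objects with an $e$-dimensional endomorphism algebra. Such an object over $\F_q$ has $(q-1)q^{e-1}$ automorphisms, so
\[
  A_\alpha(q)=\sum_e\frac{(q-1)q^{e-1}\,|R_{\alpha,e}(\F_q)|}{|L_\alpha(\F_q)|}.
\]
Consider the fibers over $\overline\F_\ell$ for a prime $\ell$. If $\alpha$ is not a root, then all the sets $R_{\alpha,e}$ are empty. If $\alpha$ is a root, then $A_\alpha$ is monic of degree $p(\alpha)$. By the Lang--Weil estimates, every irreducible component $Z$ of every $R_{\alpha,e}$ satisfies
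\[
  \dim Z-\dim L_\alpha+e\le p(\alpha),
\]
and equality holds for exactly one pair $(e,Z)$.

The dimension and the number of top-dimensional components of a geometric fiber of a constructible set depend only on the characteristic, and they are the same in characteristic zero as in almost all positive characteristics. So the above statements hold over every algebraically closed field. This proves~(i) and the first part of~(ii). If $\alpha$ is real, then $p(\alpha)=0$. Every orbit in $R_{\alpha,e}$ has dimension $\dim L_\alpha-e$, so it is dense in a component for which equality holds. Hence there is only one orbit. \qed

\subsection{Proofs of Theorems~\ref{th:Positivity} and~\ref{th:Constant}}
Theorem~\ref{th:Positivity}(i) follows from Proposition~\ref{pr:BPS}, and Theorem~\ref{th:Constant} follows from Propositions~\ref{pr:BPS} and~\ref{pr:DegreeZero}.

If $\chi$ is positive on atoms, then every class is pure, which gives one direction of Theorem~\ref{th:Positivity}(ii). Now let $\beta$ be an atom with $\chi(\beta)\le0$. All objects of class $\beta$ are absolutely simple, so
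\[
  A_\beta(q)=(q-1)\frac{|R_\beta(\F_q)|}{|L_\beta(\F_q)|}.
\]
This nonzero polynomial vanishes at $q=1$ to order $1-\chi(\beta)\ge1$. Therefore it has a negative coefficient. \qed

\section{Examples}\label{sect:Examples}

\subsection{The modular group}
Let $\Gamma=\PSL_2(\Z)=C_2*C_3$. The class of an $n$-dimensional representation is the list $\alpha=(a_1,a_2;b_1,b_2,b_3)$ of the multiplicities of the eigenvalues of the two generators. Here $a_1+a_2=b_1+b_2+b_3=n$ and $\chi(\alpha)=n$. A finite field $\F_q$ is suitable when $q\equiv1\pmod6$.

The atoms are the classes $\varepsilon_{kl}$ of the six characters, and $\langle\varepsilon_{kl},\varepsilon_{k'l'}\rangle=\delta_{kk'}+\delta_{ll'}-1$. Thus the Dynkin diagram of $\mathfrak g$ is a hexagon with double edges.

\begin{corollary}
Over an algebraically closed field of characteristic different from $2$ and $3$, the modular group has an indecomposable representation of class $\alpha\ne0$ if and only if
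\[
  a_1^2+a_2^2+b_1^2+b_2^2+b_3^2\le n^2+1.
\]
\end{corollary}
\begin{proof}
The inequality says that $\langle\alpha,\alpha\rangle\le1$, which holds for every root. Conversely, assume that $\langle\alpha,\alpha\rangle\le1$ and $\alpha\notin\Pi$. Put $m:=b_2+b_3$. Then
\[
  s_{\varepsilon_{11}}(\alpha)=(2m-a_1,a_2;2a_2-b_1,b_2,b_3).
\]
Since $b_2^2+b_3^2\ge m^2/2$, we have
\[
  \langle\alpha,\alpha\rangle\ge b_1(b_1-2a_2)+\tfrac12(m-2a_2)^2=a_1(a_1-2m)+(a_2-m)^2+\tfrac12m^2.
\]
Hence each of the inequalities $b_1>2a_2$ and $a_1>2m$ would force $\alpha=\varepsilon_{11}$. So $s_{\varepsilon_{11}}(\alpha)\in\Lambda$, and by symmetry the same holds for the other reflections. By induction on $n$, we may assume that $\langle\alpha,\varepsilon\rangle\le0$ for all $\varepsilon\in\Pi$.

The graph of an expansion of $\alpha$ then has no isolated vertices. If it is disconnected, it consists of two opposite edges of the hexagon, and the two multiplicities on each edge are equal. Opposite edges have the same sum: for instance, $\varepsilon_{11}+\varepsilon_{22}=\varepsilon_{12}+\varepsilon_{21}$. So $\alpha$ always has a connected expansion, that is, $\alpha\in F$. It remains to apply Theorem~\ref{th:Kac}.
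\end{proof}

Formula~\eqref{eq:Hua} gives, for example,
\[
  A_{(1,1;1,1,0)}=q+2,\qquad A_{(2,1;1,1,1)}=q^2+3q+3.
\]
These classes have two and three expansions respectively. Each expansion is a root of $\mathfrak g$ of multiplicity one, in agreement with Theorem~\ref{th:Constant}.

\subsection{Nonabelian vertex groups}
Let $\Gamma=G*H$, where $G$ is a finite abelian group and $H$ is any finite group. Then $\chi(\cl(M))$ is the length of $M$ as an $H$-module, so all classes are pure.

On the other hand, $\GL_2(\Z)$ is the amalgam of the dihedral groups of orders $8$ and $12$ over the Klein four-group. Its standard representation is irreducible on both vertex groups, and is a sum of two distinct characters on the edge group. The class $\beta$ of this representation is an atom with $\chi(\beta)=0$, and $A_\beta=q-1$.

\end{document}
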